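\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{liftinglemma}{Lifting Lemma for unordered points}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{question1}{Question 1}
\newtheorem*{question2}{Question 2}

\newcommand{\M}{\overline{M}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\eff}{\mathrm{Eff}}
\newcommand{\peff}{\overline{\mathrm{Eff}}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\R}{\mathbb{R}}

\title{On the cones of effective cycles on $\overline{M}_{1,n}/S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
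\maketitle

\begin{abstract}
The cone of effective divisors on the moduli space of stable curves with $n$ unordered marked points is known to be polyhedral in genus $0$ and $1$. We prove that this does not extend to higher codimension. In genus $1$ and for $n\geq25$, the cone of effective $d$-cycles is not closed, and its closure is not polyhedral, for every $2\leq d\leq n-3$. We also obtain non-polyhedral cones in genus $0$, in genus at least $2$, and on moduli spaces of stable hyperelliptic curves. The proofs lift cycles from a space with ordered points, and then recover the ordering from intersection numbers.
\end{abstract}

\section*{Introduction}

A basic problem about the moduli space $\M_{g,n}$ of stable pointed curves is to decide which of its cones of effective cycles are finitely generated. For divisors the answer is usually negative. The pseudoeffective cone is not polyhedral for $g=1$ and $n\geq3$ (see \cite{CC14}), for $g\geq2$ and $n\geq2$ (see \cite{Mul21}), and for $g=0$ and $n\geq8$ (see \cite{CLTU} for $n\geq10$, and \cite{Mul25}). Analogous results in higher codimension can be found in \cite{CC15} and \cite{Mul17}.

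The picture changes when the points are unordered. Let $\Mt_{g,n}=\M_{g,n}/S_n$. For every $n$, the boundary divisors generate the effective cone of $\Mt_{0,n}$, by a theorem of Keel and McKernan \cite{KM}. The same holds on $\Mt_{1,n}$, by a theorem of Chen and Coskun \cite[Theorem 5.1]{CC14}. Thus averaging over $S_n$ removes all the complexity of the cone of divisors, and one is led to the following question.
\begin{center}
\emph{Are the pseudoeffective cones of higher codimension cycles\\ on $\Mt_{0,n}$ and $\Mt_{1,n}$ also polyhedral?}
\end{center}
The cone of surfaces on $\Mt_{0,7}$ is studied in \cite[Section 7.3]{FL}. For curves on $\Mt_{0,n}$, the natural candidate for a finite generating set fails: the symmetric F-conjecture is equivalent to the F-conjecture by \cite{FM}, and the latter was disproved in \cite{Ale}. These results do not decide polyhedrality.

Throughout, the base field is $\mathbb{C}$. We answer the question negatively in both genera. Our main result (Theorem~\ref{main}) concerns genus $1$, where $\dim\Mt_{1,n}=n$.

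\begin{theorem*}
Let $n\geq25$ and $2\leq d\leq n-3$. Then the cone $\peff_d(\Mt_{1,n})$ is not polyhedral, and $\eff_d(\Mt_{1,n})\neq\peff_d(\Mt_{1,n})$.
\end{theorem*}

The same conclusions follow for $\M_{1,n}/G$, for any subgroup $G\subseteq S_n$. The theorem covers all intermediate dimensions except for curves and codimension $2$ cycles, which our method does not reach.

The second result (Theorem~\ref{othergenera}) treats the other genera. The cone $\peff^k(\Mt_{0,n})$ is not polyhedral if $k\geq8$ and $n\geq k+43$. For $g\geq2$, the cone $\peff^k(\Mt_{g,n})$ is not polyhedral if $k\geq2$ and $n\geq k+4$.

With ordered points, a cycle can be lifted to a space with more points by attaching a rational tail, and a forgetful map recovers it (see \cite[Section 3]{Sch}). After averaging over $S_n$ this fails, because the forgetful map no longer knows which points to keep. We correct this in two ways. In Section~\ref{lift} we attach moving tails of different dimensions, and tell them apart using powers of $\psi$ classes. In Section~\ref{nef} we attach tails of different sizes, and tell them apart using symmetric divisors which are nef over the open set $M_{1,1}$. Tails of carefully chosen sizes were used by Fedorchuk and Mellit \cite{FM} to compare the symmetric and non-symmetric F-conjectures. Checking nefness one stratum at a time is a standard technique (see \cite{GKM} and \cite{Fed}).

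Section~\ref{prelim} fixes the notation. Section~\ref{circular} extracts a circular cone from the divisors of Chen and Coskun on $\M_{1,3}$. Sections~\ref{lift} and~\ref{nef} contain the two constructions just described, and the main theorem is proved in Section~\ref{proofmain}. Section~\ref{general} deals with the other genera and lists the questions that remain.

\tableofcontents

\section{Preliminaries: cycles and boundary strata on $\M_{g,n}$}
\label{prelim}

\subsection{Cones of cycles}
Intersection products are taken on the smooth proper stack $\M_{g,n}$. We write $N_d$ (resp.\ $N^k$) for the real vector space of cycles of dimension $d$ (resp.\ codimension $k$) modulo numerical equivalence. The cone generated by the classes of subvarieties is $\eff_d$ (resp.\ $\eff^k$), and a bar denotes its closure. Proper pushforward, flat pullback and multiplication by a nef $\mathbb{Q}$-divisor are linear maps defined over $\mathbb{Q}$, and they preserve pseudoeffective classes.

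\begin{notation}
We set $[n]=\{1,\ldots,n\}$, and $\sym(\gamma)=\sum_{\sigma\in S_n}\sigma_*\gamma$ for a class $\gamma$ on $\M_{g,n}$.
\end{notation}

Pullback identifies $N_d(\Mt_{g,n})$ with the $S_n$-invariant part of $N_d(\M_{g,n})$. Under this identification, the effective (resp.\ pseudoeffective) classes on $\Mt_{g,n}$ are the invariant effective (resp.\ pseudoeffective) classes on $\M_{g,n}$. Recall also that faces, linear sections and linear images of a polyhedral cone are polyhedral.

For $S\subseteq[n]$ with $|S|\geq2$, let $\delta_S$ be the divisor of curves having a rational tail whose set of marks is $S$. We use the following standard facts (see \cite[Chapters XIV and XVII]{ACG}).
\begin{itemize}
\item The cotangent classes $\psi_i$ are nef.
\item If $\rho$ forgets the mark $j\neq i$, then $\rho^*\psi_i=\psi_i-\delta_{ij}$.
\item On $\M_{0,m}$ we have $\psi_i^{m-3}=1$. Moreover $\psi_i=\sum_{i\in S,\ j,k\notin S}\delta_S$ for distinct $i,j,k$.
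\item On $\M_{1,m}$ we have $\psi_i=\lambda+\sum_{S\ni i}\delta_S$. The class $\lambda$ is the pullback of a positive multiple of a point of $\M_{1,1}$.
\end{itemize}

\subsection{The smooth fibers of $\M_{1,m}\to\M_{1,1}$}
Given a smooth elliptic curve $E$, let $X_m$ be the fiber of $\M_{1,m}\to\M_{1,1}$ over $E$. This smooth projective variety is the quotient by translations of the Fulton--MacPherson compactification of the space of $m$ distinct points on $E$. In particular $X_1$ is a point, $X_2\cong E$, and $X_3$ is the blow up of $E\times E$ at the origin. On $X_m$ the class $\lambda$ is trivial, so $\psi_i=\sum_{S\ni i}\delta_S$.

\begin{remark}
\label{lambda}
Numerically, $\lambda=c\,[X_m]$ for a rational constant $c>0$. Let $Z\subseteq\M_{1,m}$ be an irreducible surface. If $Z$ maps to a point of $\M_{1,1}$, then $\lambda\cdot Z=0$. Otherwise $\lambda\cdot Z$ is a positive multiple of the class of an effective curve on $X_m$, for general $E$.
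\end{remark}

For $i\neq j$ define
\[
\Delta_{ij}=\sum_{S\supseteq\{i,j\}}\delta_S.
\]
On $X_m$, this divisor is the preimage of the origin under the difference map $p_i-p_j\colon X_m\to E$.

\begin{lemma}
\label{euclid}
Let $C\subseteq X_m$ be an irreducible curve. There are vectors $u_1,\ldots,u_m$ in a Euclidean space such that $\Delta_{ij}\cdot C=|u_i-u_j|^2$ for all $i\neq j$.
\end{lemma}
\begin{proof}
Let $C'$ be the normalization of $C$. The degree is a positive definite quadratic form on the lattice of morphisms $C'\to E$ modulo constants. Take $u_i$ to be the class of $p_i-p_1$.
\end{proof}

\begin{lemma}
\label{domination}
Let $Y$ be $X_m$ or $\M_{0,m}$, and let $D$ be a real linear combination of boundary divisors and $\psi$ classes on $Y$. There is a constant $c(D)$, independent of $E$, such that
\[
|D\cdot C|\leq c(D)\,\psi_\ell\cdot C
\]
for every mark $\ell$ and every irreducible curve $C\subseteq Y$ not contained in the boundary.
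\end{lemma}
\begin{proof}
The $\psi$ classes are combinations of boundary divisors, and these have nonnegative degree on $C$. So it is enough to bound $\delta_T\cdot C$ from above.

On $\M_{0,m}$ we may assume that $\ell\in T$. Choosing $j,k\notin T$ in the formula for $\psi_\ell$ gives $\delta_T\cdot C\leq\psi_\ell\cdot C$.

On $X_m$, choose distinct $j,k\in T$ and set $\Delta_{\ell\ell}=0$. By Lemma~\ref{euclid},
\[
\delta_T\cdot C\leq\Delta_{jk}\cdot C\leq2\Delta_{\ell j}\cdot C+2\Delta_{\ell k}\cdot C\leq4\psi_\ell\cdot C.\qedhere
\]
\end{proof}

\subsection{Restriction to boundary strata}
A closed boundary stratum of $X_n$ is a product, with one factor for each component of the curve parametrized by its generic point. The elliptic component gives a factor $X_m$, and each rational component gives a factor $\M_{0,m+1}$. In the rational case, the special point that leads toward the elliptic component is labeled $0$.

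\begin{definition}
The special points of a component, other than the point $0$, are called the \emph{branches} of the corresponding factor. The \emph{weight} of a branch is $1$ if the branch is a mark. If it is a node, the weight is the number of marks on the rational tail attached there.
\end{definition}

We regard a factor $Y$ as a subvariety of $X_n$ by fixing a point in each of the other factors. The restriction to a stratum of a combination $D$ of boundary divisors is the sum of the pullbacks of the classes $D|_Y$.

For a function $h\colon[n]\to\R$ with $h(1)=0$, set $D_h=\sum_{|S|\geq2}h(|S|)\,\delta_S$. Suppose that $Y$ has weights $x_1,\ldots,x_m$, and write $x_I=\sum_{i\in I}x_i$. The formula for the normal bundle of a boundary divisor gives
\begin{align}
D_h|_Y&=\sum_{|I|\geq2}h(x_I)\delta_I-\sum_{i=1}^mh(x_i)\psi_i&&\text{if }Y=X_m,\label{resell}\\
D_h|_Y&=\sum_{2\leq|I|<m}h(x_I)\delta_I-\sum_{i=1}^mh(x_i)\psi_i-h(x_{[m]})\psi_0&&\text{if }Y=\M_{0,m+1},\label{resrat}
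\end{align}
where $I$ runs over subsets of $[m]$.

\section{A circular cone attached to $\M_{1,3}$}
\label{circular}

\begin{definition}
Let $V=\{a\in\R^3\mid a_1+a_2+a_3=0\}$. Define $K\subseteq\R^3$ to be the convex cone generated by the vectors $(a_1^2,a_2^2,a_3^2)$ with $a\in V$.
\end{definition}

The functions $a_1^2,a_2^2,a_3^2$ form a basis of the space of quadratic forms on $V$. Hence $K$ is linearly isomorphic to the cone of positive semidefinite $2\times2$ matrices. It is closed, it is not polyhedral, and each of the nonzero generators above spans an extremal ray.

Consider the linear map $q\colon N_2(\M_{1,3})\to\R^3$ given by
\[
q(\alpha)=(\lambda\cdot\Delta_{23}\cdot\alpha,\ \lambda\cdot\Delta_{13}\cdot\alpha,\ \lambda\cdot\Delta_{12}\cdot\alpha),
\]
and, for $a\in V$, the divisor class
\[
\Theta_a=\tfrac12(a_1^2+a_2^2+a_3^2)\lambda-\sum_{i<j}a_ia_j\Delta_{ij}.
\]

\begin{proposition}
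\label{theta}
For every $a\in V$, the class $\Theta_a$ is pseudoeffective and $q(\Theta_a)=c\,(a_1^2,a_2^2,a_3^2)$, with $c$ as in Remark~\ref{lambda}. Moreover $q(\peff_2(\M_{1,3}))=K$.
\end{proposition}
\begin{proof}
Suppose that the $a_i$ are nonzero coprime integers. The closure of the locus of smooth curves on which $\sum a_ip_i$ is linearly equivalent to zero is a divisor of class $\Theta_a-\lambda-\delta_{123}$ (see \cite[Section 3]{CC14}). Every direction in $V$ is a limit of the directions of such vectors $a$, with $|a|\to\infty$. Dividing by $|a|^2$ and passing to the limit shows that $\Theta_a$ is pseudoeffective for all $a\in V$.

On $X_3$ the three classes $\Delta_{ij}$ have square zero, and any two of them have intersection number $1$. Since $\lambda^2=0$, we get
\[
\lambda\cdot\Delta_{23}\cdot\Theta_a=-c\,(a_1a_2+a_1a_3)=c\,a_1^2,
\]
and similarly for the other coordinates. So the image of $\peff_2(\M_{1,3})$ contains $K$.

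Conversely, let $C\subseteq X_3$ be an irreducible curve. By Lemma~\ref{euclid}, its degrees with respect to $\Delta_{23},\Delta_{13},\Delta_{12}$ are
\[
(|u_2-u_3|^2,\ |u_3-u_1|^2,\ |u_1-u_2|^2).
\]
Expanding in an orthonormal basis shows that this vector lies in $K$. Remark~\ref{lambda} now gives the other inclusion.
\end{proof}

The next lemma explains how $K$ will be used.

\begin{lemma}
\label{criterion}
Let $\mathcal{F}$ be a face of $\peff_d(\Mt_{1,n})$, possibly the whole cone. Suppose that a linear map $\tilde q\colon N_d(\Mt_{1,n})\to\R^3$, defined over $\mathbb{Q}$, satisfies $\tilde q(\mathcal{F})=K$. Then $\peff_d(\Mt_{1,n})$ is not polyhedral, and it is different from $\eff_d(\Mt_{1,n})$.
\end{lemma}
\begin{proof}
The first claim holds because $K$ is not polyhedral.

For the second, choose $\gamma\in\mathcal{F}$ with $\tilde q(\gamma)=(1,2,3+2\sqrt2)$. This vector comes from $a=(1,\sqrt2,-1-\sqrt2)$, so it spans an extremal ray of $K$. The only rational point on this ray is $0$. Suppose that $\gamma=\sum r_i[Z_i]$, with $r_i>0$ and $Z_i$ irreducible. Each $[Z_i]$ lies in the face $\mathcal{F}$, so $\tilde q([Z_i])$ is a rational point of $K$. By extremality it lies on the ray, hence it is zero. This contradicts $\tilde q(\gamma)\neq0$.
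\end{proof}

\section{Lift of effective cycles to the unordered quotient}
\label{lift}

In this section the genus is arbitrary. We show that every pseudoeffective cone of $\M_{g,m}$ is a retract of a pseudoeffective cone of $\Mt_{g,n}$, with $n$ quadratic in $m$. The counterpart for ordered points, which needs no $\psi$ classes, is in \cite[Section 3]{Sch}.

\begin{liftinglemma}
Let $m\geq2$, $2g-2+m>0$ and $0\leq b\leq3g-3+m$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $k\geq b+m$ and $n\geq k-b+m(m+3)/2$;
\item[(ii)] $k=b+m-1$ and $n\geq m(m+3)/2-1$.
\end{itemize}
Then there are linear maps
\[
\Lambda\colon N^b(\M_{g,m})\to N^k(\Mt_{g,n}),\qquad\Phi\colon N^k(\Mt_{g,n})\to N^b(\M_{g,m}),
\]
defined over $\mathbb{Q}$ and preserving pseudoeffective classes, such that $\Phi\circ\Lambda$ is the identity. In particular,
\[
\Phi\big(\peff^k(\Mt_{g,n})\big)=\peff^b(\M_{g,m}).
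\]
\end{liftinglemma}
\begin{proof}
Let $\pi\colon\M_{g,n}\to\M_{g,m}$ be the map that keeps the marks $1,\ldots,m$. In each case we construct a product $T$ of spaces of rational tails, a gluing map $\iota\colon\M_{g,m}\times T\to\M_{g,n}$, and a product $\beta$ of nef divisors on $\M_{g,n}$. Writing $\mathrm{pr}$ for the projection onto $\M_{g,m}$, we then set
\[
\Lambda(\alpha)=\sym(\iota_*\mathrm{pr}^*\alpha),\qquad\Phi(\gamma)=\pi_*(\beta\cdot\gamma).
\]
Both maps preserve pseudoeffective classes. By the projection formula,
\begin{equation}
\label{sum}
\Phi\Lambda(\alpha)=\sum_{\tau}(\pi\circ\tau)_*(\tau^*\beta\cdot\mathrm{pr}^*\alpha),
\end{equation}
where $\tau=\sigma\circ\iota$ runs over the $n!$ relabelings of $\iota$. We will show that every summand is $0$ or $\alpha$, and that the number of summands equal to $\alpha$ is a positive integer independent of $\alpha$. Dividing $\Lambda$ by this integer then proves the lemma.

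\smallskip
\noindent(i) Let $r=k-b-m\geq0$. By hypothesis $n-2m-r\geq m(m+1)/2$, so we can choose integers $0<e_1<\cdots<e_m$ with sum $n-2m-r$. Set
\[
T_j=\M_{0,e_j+3},\qquad T=T_1\times\cdots\times T_m,\qquad\beta=\psi_1^{e_1}\cdots\psi_m^{e_m}.
\]
The map $\iota$ attaches the curve parametrized by $T_j$ at the $j$-th point. If $r>0$, it also replaces one mark of $T_m$ with a fixed rational tail carrying $r+1$ marks. The total number of marks is $n$, and $\Lambda$ raises the codimension by $m+r=k-b$.

Fix $\tau$. If the mark $i$ lies on the fixed tail, then $\tau^*\psi_i=0$. Otherwise $\tau^*\psi_i$ is a $\psi$ class on one of the $T_j$. Thus $\tau^*\beta$ is pulled back from $T$, and its degree is $\dim T$. It vanishes unless, for every $j$, the exponents of the marks lying on $T_j$ add up to $\dim T_j=e_j$.

Assume that this is the case. Since every $e_j$ is positive, each $T_j$ carries at least one of the marks $1,\ldots,m$, hence exactly one. Since the $e_j$ are distinct, the mark on $T_j$ is $j$. Conversely, for any such $\tau$ the class $\tau^*\beta$ is the class of a point of $T$, and $\pi\circ\tau=\mathrm{pr}$. So the summand in \eqref{sum} is $\alpha$.

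\smallskip
\noindent(ii) Choose integers $0<e_1<\cdots<e_{m-1}$ with sum $n-2m+1$. This is possible because $n-2m+1\geq m(m-1)/2$. Let $T_j=\M_{0,e_j+3}$ and $T=T_1\times\cdots\times T_{m-1}$. The map $\iota$ attaches $T_j$ at the $j$-th point for $j<m$, and leaves the $m$-th point as a mark. So $\Lambda$ raises the codimension by $m-1$. Let $\rho$ be the map forgetting the mark $m$, and set
\[
\beta=\rho^*(\psi_1^{e_1}\cdots\psi_{m-1}^{e_{m-1}}).
\]
Fix $\tau$, and let $s$ be the only mark that is not on a tail. For $i<m$ we have $\rho^*\psi_i=\psi_i-\delta_{im}$. If $i$ and $m$ lie on the same $T_j$, then $\tau^*\rho^*\psi_i$ is the pullback of $\psi_i$ under the map forgetting $m$ on $T_j$. In all other cases $\tau^*\delta_{im}=0$, so $\tau^*\rho^*\psi_i=\tau^*\psi_i$.

Suppose that $s\notin[m]$. Then $m$ lies on some $T_j$, and $\tau^*\beta$ is pulled back from the product obtained from $T$ by forgetting $m$. This product has dimension $\dim T-1$, while $\beta$ has degree $\dim T$. Hence $\tau^*\beta=0$.

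Suppose that $s\in[m]$. If some $T_j$ carries no mark in $[m]$, then neither $\tau^*\beta$ nor $\pi\circ\tau$ depends on this positive-dimensional factor, and the summand vanishes. Otherwise every $T_j$ carries exactly one mark in $[m]$, and $\pi\circ\tau$ is $\mathrm{pr}$ followed by a relabeling. The summand then vanishes unless, for every $j$, the mark on $T_j$ has exponent $e_j$ in $\beta$. The mark $m$ has exponent $0$, so this forces $s=m$, with $j$ on $T_j$ for all $j<m$. In this case the summand is $\alpha$.
\end{proof}

\begin{corollary}
\label{smallcodim}
Suppose that $k=3$ and $n\geq8$, or that $k\geq4$ and $n\geq k+8$. Then $\peff^k(\Mt_{1,n})$ is not polyhedral, and it is different from $\eff^k(\Mt_{1,n})$.
\end{corollary}
\begin{proof}
Apply the Lifting Lemma with $g=1$, $m=3$ and $b=1$. By Proposition~\ref{theta}, the map $q\circ\Phi$ sends $\peff^k(\Mt_{1,n})$ onto $K$. Now use Lemma~\ref{criterion}.
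\end{proof}

\section{Symmetric nef divisors on the fibers of $\M_{1,n}\to\M_{1,1}$}
\label{nef}

The previous construction needs tails of positive dimension, so it misses cycles of small dimension. To reach those, we distinguish the tails by their sizes.

\subsection{The sizes of the tails}
From now until the end of Section~\ref{proofmain}, assume that $n\geq25$, and set
\[
n_1=\Big\lfloor\frac{n-4}{3}\Big\rfloor,\qquad n_2=n_1+1,\qquad n_3=n-n_1-n_2.
\]
Then $n_1\geq7$ and $3n_1+4\leq n\leq3n_1+6$. Two consequences will be used.
\begin{itemize}
\item[(a)] We have $n_1<n_2<n_3<2n_1$ and $n<4n_1$.
\item[(b)] If three elements of $\{n_1,n_2,n_3\}$, with repetitions allowed, add up to $n$, then they are $n_1,n_2,n_3$ in some order.
\end{itemize}
For (b), note that $3n_1<3n_2<n<3n_3$. Also, for $\{i,j,k\}=[3]$, the equality $2n_i+n_j=n$ would give $n_i=n_k$.

\begin{definition}
A positive-dimensional factor of a boundary stratum of $X_n$ is \emph{heavy} if all its weights are at least $n_1$. A heavy factor is \emph{exceptional} if it is one of the following:
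\begin{itemize}
\item $X_3$ with weights $n_1,n_2,n_3$;
\item $X_2$ with weights $n_i,\ n-n_i$ for some $i$;
\item $\M_{0,4}$ with weights $n_1,n_2,n_3$.
\end{itemize}
\end{definition}

By (a), a heavy factor has at most three branches. So it is $X_2$, $X_3$ or $\M_{0,4}$.

\subsection{Three divisor classes}
We define the following $S_n$-invariant classes on $\M_{1,n}$.
\begin{itemize}
\item For $J\subseteq[n]$ let $\rho_J$ be the map forgetting the marks in $J$. Set
\[
A=\sum_{i\in[n]}\ \sum_{\substack{J\subseteq[n]\setminus\{i\}\\|J|\leq n_1-2}}\rho_J^*\psi_i.
\]
\item Consider the set of integers
\[
R=\big([n_1,2n_1-1]\setminus\{n_1,n_2,n_3\}\big)\cup[3n_1,n-1],
\]
and set $B=-\sum_{|S|\in R}\delta_S$.
\item For $t\in\R^3$ set $L_t=D_h$, where $h(n-n_i)=t_i$ for $i=1,2,3$, $h(n)=t_1+t_2+t_3$, and all other values of $h$ are zero.
\end{itemize}
The class $A$ is nef, and its restriction to $X_n$ is a combination of boundary divisors. The class $L_t$ depends linearly on $t$. Let $K^\vee$ denote the dual cone of $K$.

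\begin{lemma}
\label{restrictA}
If a positive-dimensional factor $Y$ is not heavy, then $A|_Y-\psi_\ell$ is nef for some branch $\ell$. On the exceptional factor $X_3$, the class $A$ is trivial.
\end{lemma}
\begin{proof}
Let $\ell$ be a branch of weight less than $n_1$. Let $i$ be one of the marks that it carries, and let $J$ be the set of the others. Then $|J|\leq n_1-2$ and $(\rho_J^*\psi_i)|_Y=\psi_\ell$. All the other summands of $A$ are nef, which proves the first claim.

On the exceptional $X_3$, forgetting at most $n_1-2$ marks leaves at least two marks on each tail. So every remaining mark stays on a fixed tail, and every summand of $A$ is trivial.
\end{proof}

\begin{lemma}
\label{restrictB}
On a heavy factor $Y$, the class $B$ restricts to a sum of $\psi$ classes. This sum is empty if and only if $Y$ is exceptional.
\end{lemma}
\begin{proof}
If $Y$ has three branches, then by (a) each weight lies in $[n_1,2n_1-1]$. The sum of any two weights lies in $[2n_1,n-n_1]$, which is disjoint from $R$. Moreover $n\notin R$. So no $\delta_I$ appears in \eqref{resell} or \eqref{resrat}. This is also true for $Y=X_2$, whose weights add up to $n$. Therefore $B|_Y$ is the sum of the $\psi_i$ with $x_i\in R$, plus $\psi_0$ if $Y=\M_{0,4}$ and $x_{[3]}\in R$.

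It remains to see when this sum is empty.
\begin{itemize}
\item For $X_3$, it is empty exactly when all the weights lie in $\{n_1,n_2,n_3\}$. Now apply (b).
\item For $\M_{0,4}$, we have $3n_1\leq x_{[3]}\leq n$. So emptiness also requires $x_{[3]}=n$, and (b) applies again.
\item For $X_2$, the smaller weight is at most $n/2<2n_1$. So it lies outside $R$ only if it is some $n_i$. In that case the other weight $n-n_i$ lies in $[2n_1,n-n_1]$, hence outside $R$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{restrictL}
On the exceptional factor $X_3$, with the $i$-th branch of weight $n_i$, we have
\[
L_t|_{X_3}=t_1\Delta_{23}+t_2\Delta_{13}+t_3\Delta_{12}.
\]
If $t\in K^\vee$, then $L_t$ is nef on every exceptional factor.
\end{lemma}
\begin{proof}
The formula follows from \eqref{resell}. As seen in the proof of Proposition~\ref{theta}, the degrees of a curve in $X_3$ with respect to $\Delta_{23},\Delta_{13},\Delta_{12}$ form a vector in $K$. So $L_t|_{X_3}$ is nef for $t\in K^\vee$.

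On $X_2$ with weights $n_i,\ n-n_i$, the degree of $L_t$ is $t_j+t_k$, where $\{i,j,k\}=[3]$. This is nonnegative, as one sees by taking $(a_i,a_j,a_k)=(0,1,-1)$ in the definition of $K$. On the exceptional $\M_{0,4}$, the degree of $L_t$ is $t_1+t_2+t_3-h(n)=0$.
\end{proof}

\subsection{Nefness}
The class $B$ corrects $L_t$ on the heavy factors, and $A$ corrects the result on all the others.

\begin{proposition}
\label{extension}
For every $t\in K^\vee$ there are $N,N'>0$ such that
\[
D=L_t+NB+N'A
\]
is nef on $X_n$, for every smooth elliptic curve $E$.
\end{proposition}
\begin{proof}
Take an irreducible curve in $X_n$ and the smallest closed stratum containing it. The image of the curve in each factor $Y$ is a point or a curve not contained in the boundary of $Y$. The restriction of $D$ to the stratum is the sum of the pullbacks of the $D|_Y$. So it suffices to arrange that $D|_Y\cdot C\geq0$ for each of the finitely many factors $Y$, and for every irreducible curve $C\subseteq Y$ not contained in the boundary.

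With the constants of Lemma~\ref{domination}, first choose $N>0$ larger than $c(L_t|_Y)$ for all $Y$. Then choose $N'>0$ larger than $c((L_t+NB)|_Y)$ for all $Y$. Recall that $A\cdot C\geq0$. There are three cases.
\begin{itemize}
\item $Y$ is exceptional. Then $B|_Y=0$ and $L_t|_Y$ is nef, by Lemmas~\ref{restrictB} and~\ref{restrictL}.
\item $Y$ is heavy but not exceptional. By Lemma~\ref{restrictB}, $B\cdot C\geq\psi_\ell\cdot C$ for some special point $\ell$. Hence $(L_t+NB)\cdot C\geq0$ by the choice of $N$.
\item $Y$ is not heavy. By Lemma~\ref{restrictA}, $A\cdot C\geq\psi_\ell\cdot C$ for some branch $\ell$. Hence $D\cdot C\geq0$ by the choice of $N'$.
\end{itemize}
In each case $D\cdot C\geq0$.
\end{proof}

\section{The cones of effective cycles on $\Mt_{1,n}$}
\label{proofmain}

\begin{theorem}
\label{main}
Let $n\geq25$ and $2\leq d\leq n-3$. Then $\peff_d(\Mt_{1,n})$ is not polyhedral, and $\eff_d(\Mt_{1,n})\neq\peff_d(\Mt_{1,n})$.
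\end{theorem}
\begin{proof}
The case $d=n-3$ is part of Corollary~\ref{smallcodim}, so assume that $d\leq n-4$. Let $\psi=\psi_1+\cdots+\psi_n$. For a divisor class $D$ on $\M_{1,n}$ and $\gamma\in N_d(\Mt_{1,n})$, define
\[
\langle D,\gamma\rangle=\lambda\cdot\psi^{d-2}\cdot D\cdot\gamma.
\]
If $\gamma$ is pseudoeffective, then $\psi^{d-2}\cdot\gamma$ is a pseudoeffective class of dimension $2$. By Remark~\ref{lambda}, it follows that $\langle D,\gamma\rangle\geq0$ whenever $D$ is nef on $X_n$ for every $E$.

Set
\[
\mathcal{F}=\{\gamma\in\peff_d(\Mt_{1,n})\mid\langle A,\gamma\rangle=\langle B,\gamma\rangle=0\}.
\]
Proposition~\ref{extension} with $t=0$ shows that $\mathcal{F}$ is cut out by two functionals which are nonnegative on $\peff_d(\Mt_{1,n})$, namely those given by $A$ and by $NB+N'A$. So $\mathcal{F}$ is a face. Define $\tilde q\colon N_d(\Mt_{1,n})\to\R^3$ by the condition
\[
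t\cdot\tilde q(\gamma)=\langle L_t,\gamma\rangle\qquad\text{for all }t\in\R^3.
\]
This map is defined over $\mathbb{Q}$. By Lemma~\ref{criterion}, we only need to prove that $\tilde q(\mathcal{F})=K$.

Let $\gamma\in\mathcal{F}$ and $t\in K^\vee$. With $N$ and $N'$ as in Proposition~\ref{extension},
\[
t\cdot\tilde q(\gamma)=\langle L_t+NB+N'A,\gamma\rangle\geq0.
\]
Since $K$ is closed, this gives $\tilde q(\mathcal{F})\subseteq K$.

For the opposite inclusion, consider the gluing map
\[
\iota\colon\M_{1,3}\times T\to\M_{1,n},\qquad T=\M_{0,n_1+1}\times\M_{0,n_2+1}\times\M_{0,n_3+1}.
\]
All the marks lie on the tails, so $\iota^*\psi$ is the pullback of a nef class $\psi_T$ on $T$. We have $\dim T=n-6$. The number $w=\psi_T^{n-6}$ is positive: its expansion has only nonnegative terms, and it includes a product of top powers of one $\psi$ class from each factor. For $a\in V$, the class
\[
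\gamma_a=\sym\big(\iota_*(\Theta_a\times\psi_T^{\,n-4-d})\big)
\]
has dimension $d$, and it is pseudoeffective by Proposition~\ref{theta}.

Let $D$ be one of the $S_n$-invariant classes $A$, $B$, $L_t$. Multiplying by $\psi^{d-2}$ turns $\psi_T^{\,n-4-d}$ into a zero-cycle of degree $w$ on $T$. Therefore
\[
\langle D,\gamma_a\rangle=n!\,w\,\big(\lambda\cdot\Theta_a\cdot D|_{\M_{1,3}\times\{\mathrm{pt}\}}\big).
\]
Because of the factor $\lambda$, this number depends only on the restriction of $D$ to the exceptional factor $X_3$. There $A$ and $B$ vanish by Lemmas~\ref{restrictA} and~\ref{restrictB}, so $\gamma_a\in\mathcal{F}$. By Lemma~\ref{restrictL} and Proposition~\ref{theta},
\[
\tilde q(\gamma_a)=n!\,w\,q(\Theta_a)=n!\,w\,c\,(a_1^2,a_2^2,a_3^2).
\]
These vectors generate $K$, and the proof is complete.
\end{proof}

\begin{corollary}
For $n$ and $d$ as in Theorem~\ref{main}, and for every subgroup $G\subseteq S_n$, the cone $\eff_d(\M_{1,n}/G)$ is not closed, and its closure has infinitely many extremal rays.
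\end{corollary}
\begin{proof}
The effective and pseudoeffective cones of $\Mt_{1,n}$ are the sections of those of $\M_{1,n}/G$ by the subspace of $S_n$-invariant classes. Closedness and polyhedrality both pass to linear sections. Finally, a closed cone which contains no line and has finitely many extremal rays is polyhedral.
\end{proof}

\section{Generalization to other genera and further questions}
\label{general}

The Lifting Lemma transfers any non-polyhedral cone to a space of curves with unordered points. We apply it to two theorems of Mullane: the cone $\peff^1(\M_{0,8})$ is not polyhedral \cite{Mul25}, and neither is $\peff^1(\M_{g,2})$ for $g\geq2$ \cite{Mul21}.

\begin{theorem}
\label{othergenera}
The cone $\peff^k(\Mt_{g,n})$ is not polyhedral in each of the following cases:
\begin{itemize}
\item[(i)] $g=0$, and either $k=8$ and $n\geq43$, or $k\geq9$ and $n\geq k+43$;
\item[(ii)] $g\geq2$, and either $k=2$ and $n\geq4$, or $k\geq3$ and $n\geq k+4$.
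\end{itemize}
\end{theorem}
\begin{proof}
Apply the Lifting Lemma with $b=1$, taking $m=8$ in case (i) and $m=2$ in case (ii). It shows that $\peff^k(\Mt_{g,n})$ maps linearly onto $\peff^1(\M_{g,m})$, which is not polyhedral.
\end{proof}

\begin{remark}
In genus $0$ one can use $\M_{0,10}$ and \cite{CLTU} in place of $\M_{0,8}$ and \cite{Mul25}. This gives the conclusion for $k\geq10$ and $n\geq k+64$.
\end{remark}

The coarse moduli space $\overline{H}_g$ of stable hyperelliptic curves of genus $g$ is isomorphic to $\Mt_{0,2g+2}$. Its cone of effective divisors is therefore polyhedral by \cite{KM}, in contrast with the following.

\begin{corollary}
The cone $\peff^8(\overline{H}_g)$ is not polyhedral for $g\geq21$. For $k\geq9$, the cone $\peff^k(\overline{H}_g)$ is not polyhedral as soon as $2g\geq k+41$.
\end{corollary}

In genus $1$, our constructions tell three branches apart, which takes at least two tails. They therefore say nothing about codimension $2$. In genus $0$, the bound on $k$ comes from the number of points in the example that we lift. This leaves two questions.

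\begin{question1}
Is $\peff^2(\Mt_{1,n})$ polyhedral for all $n$?
\end{question1}

\begin{question2}
What is the least $k$ for which $\peff^k(\Mt_{0,n})$ fails to be polyhedral for some $n$? By \cite{KM} and Theorem~\ref{othergenera}, it lies between $2$ and $8$.
\end{question2}

\end{document}
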